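# Rebound of Slow One-Dimensional Quantum Droplets from Potential Wells and Barriers: An Exact Criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider one-dimensional quantum droplets (QDs) in localized potentials of arbitrary strength, using the Gross-Pitaevskii equation with cubic repulsion and quadratic attraction. We prove that the approach of a slow QD is governed by one number $r$, the linear reflection amplitude of the potential continued to the droplet's chemical potential. If $r<0$, the QD rebounds almost elastically, even from a purely attractive well. Its trajectory is found explicitly, and the trapped and transmitted norms are $O(k^3\ln^4 k)$ at velocity $k\to0$. If $r>0$, the QD is accelerated towards the potential. A delta-function well of strength $\varepsilon$ has $r<0$ precisely when $\varepsilon>\sqrt{-2\mu}$, while rectangular wells have infinitely many rebound windows. We also find all states pinned to the delta-function well. There is exactly one for each norm, and it is orbitally stable.

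## I. Introduction

In binary Bose-Einstein condensates, quantum fluctuations can balance the mean-field interaction and bind the gas into quantum droplets (QDs) [1]. In one dimension (1D), they add an attractive quadratic term to the Gross-Pitaevskii equation (GPE). The resulting droplets range from small soliton-like packets to broad flat-top states [2,3].

Debnath, Khan and Malomed [4] studied these droplets in the presence of narrow wells and barriers. Extending a construction of Ref. [5], they gave three exact solutions pinned to a delta-function well. Their simulations also showed that a QD can bounce off an attractive well, which they explained qualitatively. Later numerical and variational studies addressed reflectionless wells [6,7] and the localization and splitting of QDs by a defect [8].

For cubic solitons, rebound from a well is known from simulations and two-mode models [9,10]. In particular, Goodman, Holmes and Weinstein [10] observed that slow solitons are reflected by a delta-function well when, roughly, their inverse width is smaller than its strength. Rigorous results cover fast solitons [11] and weak or slowly varying potentials [12]. Recently, Caliaro and Noja [13] proved reflection of slow solitons on metric graphs and from repulsive defects on the line. A deep well poses a different problem, because the droplet can lower its energy by shedding atoms into it. We know of no earlier proof of rebound from such a well, for QDs or for cubic solitons.

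This work supplies that proof, together with an explicit criterion and the trajectory. The model is specified in Sec. II. Section III completes the family of pinned states, states the rebound criterion, and evaluates it for several potentials. The criterion is proved in Sec. IV, and Sec. V discusses its scope. All results are analytical.

## II. The model

In the scaled units of Ref. [4], the GPE is

$$
i\psi_t=H\psi+g(\psi),\qquad H=H_0+f(x),\qquad H_0=-\tfrac12\partial_x^2,\qquad g(\psi)=|\psi|^2\psi-|\psi|\psi. \tag{1}
$$

We write $\langle u_1,u_2\rangle=\mathrm{Re}\int u_1\bar u_2\,dx$ and use $\|\cdot\|$ for the Sobolev $H^1$ norm. The conserved norm and energy are

$$
N=\int|\psi|^2dx,\qquad E=\langle H\psi,\psi\rangle+\int G(\psi)\,dx,\qquad G=\tfrac12|\psi|^4-\tfrac23|\psi|^3 .
$$

As a map of $\mathbb R^2$, $g=\frac12\nabla G$ has a symmetric, locally Lipschitz derivative $g'$, with $g'(0)=0$.

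The free QD with chemical potential $\mu=-\kappa^2/2$, where $0<\kappa<2/3$, is [2]

$$
\phi(x)=\frac{3\kappa^2/2}{1+\sqrt{1-9\kappa^2/4}\,\cosh\kappa x},\qquad N=\frac43\,\mathrm{artanh}\frac{3\kappa}{2}-2\kappa. \tag{2}
$$

It satisfies the Vakhitov-Kolokolov (VK) condition $dN/d\mu<0$. Its tail is

$$
\phi=Ae^{-\kappa|x|}+O(e^{-2\kappa|x|}),\qquad A=\frac{3\kappa^2}{\sqrt{1-9\kappa^2/4}}. \tag{3}
$$

The real potential $f$ is a finite sum of delta functions plus a function bounded by $Ce^{-c_f|x|}$, with $c_f>3\kappa$. It need not be weak, even, or of one sign. For such potentials, Eq. (1) has unique global solutions in $C(\mathbb R;H^1)\cap C^1(\mathbb R;H^{-1})$, which conserve $N$ and $E$ [14]. A collision starts from a free QD with velocity $k>0$:

$$
\psi(x,0)=e^{ikx}\phi(x-x_{\rm init}). \tag{4}
$$

## III. Analytical results

### A. All modes pinned to a narrow well

**Result 1.** *Let $f=-\varepsilon\delta(x)$ with $\varepsilon>0$. Up to a constant phase, the nonzero stationary states in $H^1$ are exactly*

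$$
\phi_P(x)=\left[\frac{2}{3\kappa^2}+\Big(\frac1P-\frac{2}{3\kappa^2}\Big)\cosh\kappa x+\frac{\varepsilon}{\kappa P}\sinh\kappa|x|\right]^{-1}, \tag{5}
$$

*where $0<P<2/3+\varepsilon$ and $\kappa^2=-2\mu=\varepsilon^2+4P/3-P^2$. Their norm,*

$$
N(P)=2(\varepsilon-\kappa)+\frac43\ln\frac{\kappa+2/3}{\varepsilon+2/3-P}, \tag{6}
$$

*increases strictly from $0$ to $\infty$. Up to phase, each $\phi_P$ is the unique energy minimizer at its norm, and it is orbitally stable in $H^1$.*

*Classification.* On each half-line, a localized state $u$ carries no current and satisfies

$$
|u'|^2=|u|^2\,\Pi(|u|),\qquad \Pi(z)=-2\mu-4z/3+z^2 .
$$

This forces $\mu<0$. A zero of $u$ would also be a zero of $u'$, giving $u\equiv0$, so we may take $u>0$. Put $P=u(0)$. The slopes $u'(\pm0)$ have equal moduli and differ by $-2\varepsilon P$. Hence $u'(\pm0)=\mp\varepsilon P$ and $\Pi(P)=\varepsilon^2$. For $x\ne0$ one has $(1/u)''=\kappa^2/u-2/3$, whose solution is Eq. (5).

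If $P\le2/3$, then $\Pi\ge\varepsilon^2$ on $[0,P]$, and the solution decays. If $P>2/3$, it decays exactly when it can pass through the value $2/3$. This requires $\Pi(2/3)>0$, that is, $P<2/3+\varepsilon$.

The integral $N=2\int_0^Pz\,\Pi^{-1/2}dz$ gives Eq. (6), and

$$
\frac{dN}{dP}=\frac{4/3}{\varepsilon+2/3-P}-\frac{2(2/3-P)}{\kappa+2/3}>0 .
$$

The sign is evident for $P\ge2/3$. For $P<2/3$, it follows from $\kappa>\varepsilon$.

*Stability.* Let $I_\varepsilon(N)$ be the infimum of $E$ at norm $N$. It is nonincreasing in $N$, since norm can be added in a remote dilute packet at arbitrarily small cost. By the standard concentration-compactness argument [15], $I_0$ is continuous and is attained by the QD (2). Using that QD as a trial function gives $I_\varepsilon(N)<I_0(N)$.

A minimizing sequence is bounded in $H^1$. Let $u$ be a weak limit, with norm $n$. The Brezis-Lieb splitting [16] yields

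$$
I_\varepsilon(N)\ge E(u)+I_0(N-n), \tag{7}
$$

which excludes $n=0$.

Suppose that $0<n<N$. Choose $x_1\neq0$ at which $|u|$ takes a small value $c>0$. Cut $|u|$ at $x_1$, move its outer part outwards, and insert the cap $\{\phi\ge c\}$ of the free QD of norm $N-n$. The omitted tails of that QD have energy density $\kappa^2\phi^2/2+2G(\phi)$, which is positive for small $c$. The new function therefore has norm below $N$ and energy strictly below the right-hand side of Eq. (7). This contradicts the monotonicity of $I_\varepsilon$.

Thus $n=N$, and a subsequence converges in $H^1$ to a minimizer. By the classification, that minimizer is $\phi_P$ up to phase. Compactness of minimizing sequences and conservation of $N$ and $E$ imply orbital stability [15]. ∎

The solutions of Ref. [4] cover $P\le2/3$ for $\varepsilon<2/3$, and $P\ge2/3$ for $\varepsilon>2/3$. At $\varepsilon=0.3$, for example, they stop at $N\approx1.2$, whereas Eq. (5) reaches every norm.

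Equation (6) also corrects the description of the third solution of Ref. [4]. Its norm diverges as $\mu\to-2/9$, rather than vanishing. It has $dN/d\mu>0$, so its stability does not follow from the VK criterion. A similar fold with two stable branches is known in the cubic-quintic model [17].

### B. The effective potential and the rebound criterion

From now on, $\mu$ and $\kappa$ refer to the incident QD, and we assume that $\mu$ is not an eigenvalue of $H$. The response of the potential to the droplet's tail is described by the real functions

$$
h=-(H-\mu)^{-1}\big(fe^{-\kappa x}\big)\in H^1,\qquad u=e^{-\kappa x}+h .
$$

They satisfy $Hu=\mu u$ and $h(x)=-\kappa^{-1}\int e^{-\kappa|x-x'|}f(x')u(x')\,dx'$. Since $\int e^{3\kappa|x|}|f|\,dx<\infty$, this representation gives

$$
|h|\le Ce^{-\kappa|x|},\qquad |h-re^{\kappa x}|\le C\min(e^{\kappa x},e^{2\kappa x}),\qquad r=-\frac1\kappa\int e^{-\kappa x}fu\,dx. \tag{8}
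$$

Thus $u\simeq e^{-\kappa x}+re^{\kappa x}$ on the left, and $r$ is the linear reflection amplitude at wavenumber $i\kappa$.

We will show that the center $q<0$ of the QD moves as a particle of mass $N$ in the potential

$$
U(q)=-\kappa rA^2e^{2\kappa q}. \tag{9}
$$

Set $\gamma=A\sqrt{2\kappa|r|/N}$ and $s=\kappa k(t-t_*)$. The incoming trajectory with energy $Nk^2/2$ is

$$
q_*(t)=-\frac1\kappa\ln\Big(\frac\gamma k\cosh s\Big)\quad(r<0),\qquad q_*(t)=-\frac1\kappa\ln\Big(\frac\gamma k\sinh|s|\Big)\quad(r>0,\ s<0). \tag{10}
$$

The time $t_*>0$ is fixed by $q_*(0)=x_{\rm init}$.

**Result 2.** *Fix $N$, $f$ and $L\ge1$, with $\mu$ not an eigenvalue of $H$ and $r\ne0$. There are constants $k_0,C>0$ with the following property. Let $0<k<k_0$, $\ell=\ln(1/k)$, and $x_{\rm init}\le-2\ell/\kappa$. Then the solution with input (4) has the form*

$$
\psi=e^{i\theta-i\mu t}\left[e^{iv(x-q)}\phi(x-q)+Ae^{\kappa q}h(x)+w(x,t)\right], \tag{11}
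$$

*with real $\theta(t)$, $q(t)$, $v(t)$, and*

$$
\|w\|\le Ck^{3/2}\ell^2,\qquad |q-q_*|\le Ck\ell^6,\qquad |v-\dot q_*|\le Ck^2\ell^5, \tag{12}
$$

*on the following time intervals.*

*(a) If $r<0$, the bounds hold from $t=0$ until $s=L\ell$.*

*(b) If $r>0$, they hold from $t=0$ until $s=-1$. If, in addition, $H$ has no eigenvalue below $\mu$, the QD then reaches a distance $X_1$ from the origin that is independent of $k$, with velocity at least $\frac12\gamma e^{-\kappa X_1}$.*

In case (a), the QD turns around at the distance

$$
X_{\min}=\kappa^{-1}\ln(\gamma/k)+O(k\ell^6).
$$

For $\ell\le s\le L\ell$, the second term in Eq. (11) is $O(k^2)$. The solution is then the original QD, receding with velocity $-k+O(k^2\ell^5)$, plus a remainder whose integrated density is $O(k^3\ell^4)$. This bounds the trapped, transmitted and radiated norms together.

### C. Particular wells and barriers

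The definition of $r$ can be rewritten in two ways:

$$
-\kappa r=\int fu^2dx+\langle(H_0-\mu)h,h\rangle=\int fe^{-2\kappa x}dx-\langle(H-\mu)h,h\rangle .
$$

By the first form, every nonzero barrier $f\ge0$ has $r<0$. By the second, every nonzero well $f\le0$ whose levels all lie above $\mu$ has $r>0$, and the whole of case (b) applies. A well can therefore repel a distant QD only if it has a level below $\mu$.

*Delta function.* For $f=-\varepsilon\delta(x)$,

$$
r=\frac{\varepsilon}{\kappa-\varepsilon},\qquad U(q)=-\frac{\kappa}{\kappa-\varepsilon}\,\varepsilon A^2e^{2\kappa q}.
$$

The tail of the adiabatic potential $-\varepsilon\phi^2(q)$ of Ref. [4] is thus multiplied by $\kappa/(\kappa-\varepsilon)$. A well repels slow QDs if $\varepsilon>\kappa$ and draws them in if $\varepsilon<\kappa$. For $\varepsilon\ge2/3$, a QD of any norm rebounds when it is slow enough. For $0<\varepsilon<2/3$, the two cases are separated by a critical norm, and case (a) occurs for

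$$
N<\tfrac43\,\mathrm{artanh}(3\varepsilon/2)-2\varepsilon .
$$

*Rectangular well.* Let the width be $2a$ and the depth $V_0>\kappa^2/2$. Put $K=\sqrt{2V_0-\kappa^2}$ and $\vartheta=\arctan(\kappa/K)$. Matching $u$ at $x=\pm a$ gives

$$
r=-e^{2\kappa a}\frac{\sin2Ka}{\sin(2Ka-2\vartheta)} .
$$

Case (a) occurs in the windows

$$
n\pi+2\vartheta<2Ka<(n+1)\pi,\qquad n=0,1,2,\dots
$$

Deepening the well therefore switches the long-range repulsion on and off infinitely many times. For a flat-top QD and $2a=1$, the first window is approximately $0.82<V_0<5.16$.

*Pöschl-Teller well.* Let $f=-\frac{\nu(\nu+1)}{2d^2}\,\mathrm{sech}^2(x/d)$, with $\nu>0$ and $\kappa d<2/3$. The hypergeometric solution [18] gives

$$
r=\frac{\Gamma(-\kappa d)\,\Gamma(1+\nu+\kappa d)}{\Gamma(\kappa d)\,\Gamma(1+\nu-\kappa d)}\,\frac{\sin\pi\nu}{\sin\pi(\nu-\kappa d)} .
$$

The rebound windows are $n+\kappa d<\nu<n+1$. Reflectionless wells, which have integer $\nu$, lie exactly on their upper edges.

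## IV. Analysis of the collision

We now prove Result 2. The modulation and energy method comes from Ref. [19]. Tail-corrected profiles and localized momenta are borrowed from work on solitons at logarithmic separation [20]. The additional difficulty here is that each level of $H$ below $\mu$ contributes negatively to the conserved quadratic form. We control these modes through their own equations of motion.

### A. Moving droplets

Introduce the notation

$$
y=x-q,\qquad X=-q,\qquad \eta=e^{\kappa q},\qquad Q=e^{ivy}\phi(y),\qquad T=A\eta e^{-\kappa x},\qquad b=A\eta h,
$$

so that $(H-\mu)b=-fT$. Errors will be measured by

$$
\omega=\|w\|,\qquad \lambda=|v|+\eta+\omega,\qquad \sigma=\eta X^2,\qquad \Delta=(X^{-1}+\lambda)\,\omega^2+\lambda\sigma^2 .
$$

Note that $\lambda\sigma\omega\le\Delta$. In Secs. IV A and IV B, we assume only that $\lambda$ and $1/X$ are below a small constant. The symbol $\lesssim$ hides constants depending on $N$ and $f$. Equations (3) and (8) imply

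$$
\begin{gathered}
|Q|+|Q_x|\lesssim e^{-\kappa|y|}\le\eta e^{\kappa|x|},\qquad |Q-T|+|Q_x+\kappa T|\lesssim\lambda\sigma e^{2\kappa|x|},\\
\big\|(1+|y|)e^{-\kappa|y|}\,b\big\|_{L^1\cap L^2}\lesssim\eta\sigma .
\end{gathered} \tag{13}
$$

We fix the parameters in Eq. (11) by requiring

$$
\langle w,iQ\rangle=\langle w,yQ\rangle=\langle w,iQ_x\rangle=0. \tag{14}
$$

The Jacobian of these conditions with respect to $(\theta,q,v)$ is $\mathrm{diag}(-N,-N/2,N/2)+O(\lambda)$. The implicit function theorem therefore provides $C^1$ parameters as long as $\lambda$ and $1/X$ stay small.

Put $\alpha=\dot q-v$, $\beta=\dot\theta-v^2/2$, and $M=i\alpha Q_x+\beta Q+\dot v\,yQ$. Direct differentiation gives

$$
iQ_t=(H_0-\mu+\dot\theta)Q+g(Q)-M, \tag{15}
$$

$$
iw_t=(H-\mu+\dot\theta)w+W+M+R, \tag{16}
$$

where

$$
W=g(Q+w)-g(Q),\qquad R=f(Q-T)+g(Q+b+w)-g(Q+w)+(\dot\theta-i\kappa\dot q)\,b .
$$

By Eq. (13), $\|R\|_{H^{-1}}\lesssim\lambda\sigma+\eta(|\alpha|+|\beta|)$. Differentiating Eq. (14) and solving for $\alpha,\beta,\dot v$ yields

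$$
|\alpha|+|\beta|+|\dot v|\lesssim\omega+\lambda\sigma. \tag{17}
$$

Hence $|\dot\theta|+|\dot q|\lesssim\lambda$. Also, $R=O(\lambda\sigma)$ both in $H^{-1}$ and in $L^2(x<-X/4)$.

*Position.* Gauge invariance gives $g'(Q)(iyQ)=iy\,g(Q)$, so that

$$
[H_0-\mu+g'(Q)](iyQ)=-iQ_x+O(|v|)\quad\text{in }L^2 .
$$

When $\langle w,yQ\rangle=0$ is differentiated, the term of order $\omega$ therefore vanishes by Eq. (14). Since $\langle M,iyQ\rangle=-N\alpha/2$, we obtain the sharper bound

$$
|\alpha|\lesssim\lambda(\omega+\sigma). \tag{18}
$$

*Force.* Differentiate $\langle iw,Q_x\rangle=0$, using Eq. (16) and the $x$-derivative of Eq. (15). The result is the identity

$$
\tfrac12N\dot v=\langle fw,Q_x\rangle+\langle W-g'(Q)w,Q_x\rangle-\langle M,w_x\rangle+\langle R,Q_x\rangle. \tag{19}
$$

Pointwise, $R-f(Q-T)=g'(Q)b+O(\lambda|b|)$. By Eq. (13),

$$
\langle R,Q_x\rangle=\langle b,\partial_xg(Q)\rangle+O(\lambda\eta\sigma).
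$$

We have $|\partial_xg(Q)|\lesssim e^{-2\kappa|y|}$. Replacing $b$ by $Ar\eta^2e^{\kappa y}$ thus costs $O(\eta^3X)$, by Eq. (8). Replacing $Q$ by $\phi(y)$ then costs $O(|v|\eta^2)$. The stationary equation $2g(\phi)=\phi''-\kappa^2\phi$ gives

$$
\int e^{\kappa y}\partial_yg(\phi)\,dy=-\frac\kappa2\Big[e^{\kappa y}(\phi'-\kappa\phi)\Big]_{-\infty}^{+\infty}=\kappa^2A .
$$

Consequently,

$$
2\langle R,Q_x\rangle=-U'(q)+O(\lambda\eta\sigma),\qquad |\dot v|\lesssim\lambda^2. \tag{20}
$$

*Corrected momentum.* The first three terms on the right of Eq. (19) are too large to discard, so we absorb them into the momentum. Let $\chi=\chi_0(x/X)$, where $\chi_0$ is smooth, equals $1$ below $-2/3$, and vanishes above $-1/3$. Define $J=\mathrm{Im}\int\chi\bar ww_x\,dx$. Equation (16) gives

$$
\dot J=\int\Big(\chi_x|w_x|^2-\tfrac14\chi_{xxx}|w|^2+\chi_t\,\mathrm{Im}(\bar ww_x)\Big)dx+\langle fw+W+M+R,\;2\chi w_x+\chi_xw\rangle .
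$$

This identity holds for $H^1$ solutions by mollification, because $f$ is bounded near the support of $\chi$. The integral and the terms containing $fw$, $R$ or $\chi_xw$ are $O(\Delta)$. Thus

$$
\dot J=2\langle W+M,\chi w_x\rangle+O(\Delta).
$$

Add this to twice Eq. (19). The terms with $M$ combine into $2\langle M,(\chi-1)w_x\rangle$. This is $O(\Delta)$ by Eq. (17), since $y\ge X/3$ wherever $\chi\ne1$. For the same reason, $\langle W-g'(Q)w,(1-\chi)Q_x\rangle=O(\Delta)$.

The remaining terms with $W$ form a derivative. With $\Lambda=G(Q+w)-G(Q)-2\,\mathrm{Re}[g(Q)\bar w]=O(|w|^2)$,

$$
2\langle W-g'(Q)w,\chi Q_x\rangle+2\langle W,\chi w_x\rangle=\int\chi\Lambda_x\,dx=-\int\chi_x\Lambda\,dx=O(\omega^2/X).
$$

We conclude that $N\dot v+\dot J=-U'(q)+2\langle fw,Q_x\rangle+O(\Delta)$.

The term linear in $w$ is also a time derivative, up to $O(\Delta)$. Indeed, Eq. (13) gives

$$
\langle fw,Q_x\rangle=-\kappa\langle w,fT\rangle+O(\Delta)=\kappa\langle(H-\mu)w,b\rangle+O(\Delta).
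$$

On the other hand, pairing Eq. (16) with $b$ gives

$$
\frac{d}{dt}\langle iw,b\rangle=\langle(H-\mu)w,b\rangle+O(\Delta).
$$

Here we used $b_t=\kappa\dot qb$, $|\langle W,b\rangle|\lesssim\lambda\sigma\omega$, and $|\langle M+R,b\rangle|\lesssim\lambda\eta\sigma$.

We therefore define $p=Nv+J-2\kappa\langle iw,b\rangle$. Together with Eq. (18), the estimates above yield

$$
|p-Nv|\lesssim\omega(\omega+\eta),\qquad \dot q=\frac pN+O\big(\lambda(\omega+\sigma)\big),\qquad \dot p=-U'(q)+O(\Delta). \tag{21}
$$

Since $|U'|\lesssim\lambda\sigma$, the particle energy $\mathcal H=p^2/(2N)+U(q)$ obeys

$$
|\dot{\mathcal H}|\lesssim\lambda\Delta. \tag{22}
$$

### B. Trapped modes and the energy balance

*Trapped modes.* The operator $H$ has finitely many eigenvalues $\mu+\Omega_j$ with $\Omega_j<0$. Their real normalized eigenfunctions $e_j$ decay exponentially at rates larger than $\kappa$. Hence

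$$
\int e^{-\kappa|y|}|e_j|\,dx\lesssim\eta,\qquad \int|y|e^{-\kappa|y|}|e_j|\,dx\lesssim\sigma. \tag{23}
$$

Let $z_j=\int we_j\,dx$. We regroup the forcing in Eq. (16) as

$$
W+R=[g(Q+b+w)-g(Q+b)]+(\beta-i\kappa\alpha)b+R_0,
$$

$$
R_0=f(Q-T)+g(Q+b)-g(Q)+(v^2/2-i\kappa v)\,b .
$$

The projection $B_j=\int R_0e_j\,dx$ depends only on $q$ and $v$. Using $\partial_q(Q-T)=-(Q_x+\kappa T)$, $\partial_vQ=iyQ$, Eq. (13) and the Lipschitz continuity of $g'$, we find

$$
|B_j|+|\partial_qB_j|\lesssim\lambda\sigma,\qquad |\partial_vB_j|\lesssim\sigma .
$$

By Eq. (20), $|\dot B_j|\lesssim\lambda^2\sigma$. By Eqs. (17), (20) and (23), the rest of the forcing, including $M$, has projection $O\big((\eta+\omega)\omega+\lambda^2\sigma\big)$.

The forcing $B_j$ varies slowly and $\Omega_j\neq0$, so it can be removed by the shift $\zeta_j=z_j+B_j/\Omega_j$:

$$
i\dot\zeta_j=(\Omega_j+\dot\theta)\zeta_j+O\big((\eta+\omega)\omega+\lambda^2\sigma\big).
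$$

The coefficient $\Omega_j+\dot\theta$ is real, and $|\zeta_j|\lesssim\omega+\lambda\sigma$. Therefore

$$
\Big|\frac{d}{dt}|\zeta_j|^2\Big|\lesssim(\eta+\omega)\,\omega^2+\lambda\Delta. \tag{24}
$$

*Energy.* Let $S=E-\mu N$, and let $S_0$ be its value for the quiescent QD at $f=0$. Expanding in $b$ and using Eq. (13),

$$
S(Q+b)=S_0+\tfrac12Nv^2+\langle fT,T\rangle+2\langle fT,b\rangle+\langle(H-\mu)b,b\rangle+O(\lambda\sigma^2).
$$

The three inner products sum to $\langle fT,T+b\rangle=U(q)$. The term of $S(Q+b+w)$ linear in $w$ is

$$
2\big\langle-ivQ_x-\tfrac12v^2Q+f(Q-T)+g(Q+b)-g(Q),\;w\big\rangle .
$$

Conservation of the norm gives $|\langle Q,w\rangle|\lesssim\omega^2+\eta\sigma$. With Eqs. (13) and (14), the linear term is thus $O(\Delta)$. Using Eq. (21) to replace $v$ by $p/N$, we obtain

$$
S(\psi)-S_0=\mathcal H+\langle\mathcal Lw,w\rangle+O(\Delta),\qquad \mathcal L=H-\mu+g'(\phi(y)). \tag{25}
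$$

Consider first the free operator $\mathcal L_0=\mathcal L-f$. Its kernel is spanned by $i\phi$ and $\phi'$, and it has one negative eigenvalue. Under these conditions and $dN/d\mu<0$, it is coercive in $H^1$ on the orthogonal complement of $\{\phi,i\phi,\phi'\}$ [19]. Since $\langle\phi',y\phi\rangle\ne0$, it follows that, for some $c>0$ and all $w\in H^1$,

$$
\langle\mathcal L_0w,w\rangle\ge c\|w\|^2-C\big(\langle w,\phi\rangle^2+\langle w,i\phi\rangle^2+\langle w,y\phi\rangle^2\big).
$$

The spectral theorem similarly gives $\langle(H-\mu)w,w\rangle\ge c\|w\|^2-C\sum_j|\int we_j\,dx|^2$.

Choose a smooth partition $\chi_1^2+\chi_2^2=1$ on the scale $X$, with $\chi_1=1$ for $x<-2X/3$ and $\chi_2=1$ for $x>-X/3$. Then

$$
\langle\mathcal Lw,w\rangle=\langle\mathcal L_0\chi_1w,\chi_1w\rangle+\langle(H-\mu)\chi_2w,\chi_2w\rangle+O(\omega^2/X).
$$

The cutoffs change the relevant projections by $O(\omega/X)$. By Eq. (14) and norm conservation, the projections of $w$ on $\phi$, $i\phi$ and $y\phi$ are $O(\lambda\omega+\eta\sigma)$. Also, $|z_j|\lesssim|\zeta_j|+\lambda\sigma$. Hence, with a smaller $c$,

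$$
\langle\mathcal Lw,w\rangle\ge c\,\omega^2-C\Big(\sum_j|\zeta_j|^2+\lambda\sigma^2\Big). \tag{26}
$$

Now define $Y=|S(\psi)-S_0-\mathcal H|+\sum_j|\zeta_j|^2$. Because $S(\psi)$ is conserved, Eqs. (22) and (24)–(26) imply

$$
\omega^2\lesssim Y+\lambda\sigma^2,\qquad Y\lesssim\omega^2+\lambda\sigma^2,\qquad |\dot Y|\lesssim(\eta+\omega)\,\omega^2+\lambda\Delta. \tag{27}
$$

The last bound holds for almost every $t$.

### C. The trajectory at small velocity

Let $s_0$ be the value of $s$ at $t=0$, and put $\eta_0=e^{\kappa x_{\rm init}}\le k^2$. By Eq. (10), $e^{s_0}$ is comparable to $\eta_0/k\le k$. The input (4) differs from a corrected profile by $O(\eta_0)$. Hence $\omega$, $|v-k|$ and $|q-x_{\rm init}|$ are all $O(\eta_0)$ at $t=0$.

Within the time range on which Eq. (12) is claimed, consider the largest initial interval on which

$$
|q-q_*|\le1,\qquad |v|\le2k,\qquad \omega\le k/\ell. \tag{28}
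$$

On this interval,

$$
\lambda\lesssim k,\qquad X\gtrsim\ell,\qquad \eta\lesssim ke^{-|s|},\qquad \sigma^2\lesssim k^2\ell^4e^{-|s|}.
$$

Equation (27) then gives

$$
\frac{dY}{ds}\le C\big(e^{-|s|}+\ell^{-1}\big)Y+Ck^3\ell^4e^{-|s|},\qquad Y(s_0)\lesssim k^3\ell^4e^{s_0}.
$$

Take $k$ small enough that $C/\ell\le1/2$. By Gronwall's inequality,

$$
Y(s)\lesssim k^3\ell^4\Big[e^{s_0+C(s-s_0)/\ell}+\int_{-\infty}^se^{C(s-s')/\ell-|s'|}\,ds'\Big].
$$

In case (a), constants may now depend on $L$. For $s\le L\ell$ we obtain, uniformly in $x_{\rm init}$,

$$
\omega^2+\Delta\lesssim k^3\ell^4m(s),\qquad m(s)=\min(e^s,1). \tag{29}
$$

This proves the first bound in Eq. (12).

Next, set $d_1=\kappa(q-q_*)$ and $d_2=(p/N-\dot q_*)/k$. Both are $O(e^{s_0})$ initially. Equations (21) and (29) give

$$
\frac{dd_1}{ds}=d_2+O\big(k\ell^2m^{1/2}\big),\qquad \Big|\frac{dd_2}{ds}\Big|\lesssim e^{-2|s|}|d_1|+k\ell^4m .
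$$

Write $s_+=\max(s,0)$. Integrate twice, using $s-s'\le(1+s_+)(1+|s'|)$ and $|s_0|e^{s_0}\lesssim k\ell$:

$$
\frac{|d_1(s)|}{1+s_+}\lesssim k\ell^5+\int_{s_0}^s(1+|s'|)^2e^{-2|s'|}\,\frac{|d_1(s')|}{1+s'_+}\,ds' .
$$

The kernel is integrable. Gronwall's inequality thus gives $|d_1|\lesssim k\ell^5(1+s_+)$, and then $|d_2|\lesssim k\ell^5$. With Eq. (21), these are the other two bounds in Eq. (12).

For small $k$, the bounds (12) strictly improve Eq. (28), because $|\dot q_*|\le k\coth1<2k$. By continuity, they hold on the whole stated range. This proves case (a) and the first part of case (b).

Finally, let $r>0$ and let $H$ have no eigenvalue below $\mu$. There are then no modes $\zeta_j$. Since $S(\psi)-S_0=O(k^2)$, Eqs. (25) and (26) give $\lambda^2\lesssim k^2+\eta^2+\lambda\sigma^2$. As $\sigma^2\lesssim\eta$, it follows that $\lambda\lesssim k+\eta$.

At $s=-1$, Eq. (12) shows that $\eta$ has a value $\eta_1$ comparable to $k$, and that $p>N\gamma\eta$. Continue the solution while $X\ge X_1$, $\eta\ge\eta_1/2$ and $p\ge N\gamma\eta/2$, where $X_1$ is a large constant. Then $\lambda\lesssim\eta$ stays small, so the decomposition persists, and $\Delta\lesssim\eta^2/X$. Equation (21) becomes

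$$
\dot p=\kappa N\gamma^2\eta^2\,[1+O(1/X)],\qquad \dot q=(p/N)\,[1+O(1/X)].
$$

For large $X_1$, both $\eta$ and $(p/N)^2-\gamma^2\eta^2/2$ therefore increase. Hence $p>N\gamma\eta/\sqrt2$ and $\dot\eta\gtrsim\eta^2$. The continuation ends after a finite time, and only by reaching $X=X_1$. At that moment, $v=p/N+O(\eta^2)\ge\gamma\eta/2$. This completes the proof of Result 2. ∎

## V. Conclusion

We have proved that a sufficiently slow 1D quantum droplet rebounds almost elastically from any potential of the class in Sec. II whose reflection amplitude at the droplet's chemical potential is negative. The trajectory, the turning point and the norm loss are given with error bounds, and the potential need not be weak. For the delta-function well, we have also found every pinned state and proved its orbital stability.

The proof of Result 2 uses only gauge invariance, a locally Lipschitz $g'$ with $g'(0)=0$, and a positive soliton with $dN/d\mu<0$. It therefore applies to VK-stable droplets of the cubic-quartic model of Ref. [7], and to cubic solitons. For the latter, it establishes the rebound condition $\varepsilon>\kappa$ observed numerically in Ref. [10].

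Several questions remain open. The velocity $k_0$ is not computed, and it depends on $N$ and $f$. The receding QD is followed to any fixed multiple of its turning distance, but not to $t=\infty$. The resonant case, in which $\mu$ is an eigenvalue of $H$, is excluded, as is the case $r=0$, which includes the reflectionless wells of Refs. [6,7]. For $r>0$, we do not determine the outcome after contact. In particular, the rebound simulated in Ref. [4] at $k=0.1$ and $V_0=0.55$ lies below the first window of Sec. III C, so it is not an instance of the long-range repulsion proved here.
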